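\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{lemmaB}{Lemma B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[Subnormal quotients in arbitrary dimension]{Subnormal quotients of Hardy and Drury--Arveson modules in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

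\begin{abstract}
Let $p$ be a nonconstant homogeneous polynomial in $d$ variables. Amritha, Bera, Chavan and Sequeira proved that, for $d=2$, the quotient $H^2(\DD^d)/[p]$ is subnormal exactly when $p$ is linear, and they asked what happens for $d\ge3$. We show that, in every dimension, this quotient is subnormal if and only if $p$ is linear and involves at most two variables. We also classify the subnormal quotients by affine hyperplanes. Here a discrete condition appears: if $|a|,|b|,|c|$ are the sides of a triangle, then $H^2(\DD^2)/[az_1+bz_2+c]$ is subnormal if and only if the angle opposite $|c|$ is $\pi/n$ for an integer $n$. On the tridisc, the classification is extended to all homogeneous ideals. For the Drury--Arveson and Dirichlet modules, we determine all subnormal quotients, with no assumption on the submodule.
\end{abstract}

\maketitle
\tableofcontents

\section{Quotients of rotation-invariant modules}\label{S1}

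A commuting tuple of operators turns its Hilbert space into a module over the polynomial ring. This point of view, developed by Douglas and Paulsen \cite{DP} (see also \cite{CG}), attaches an operator tuple to each polynomial ideal by passing to a quotient module. One then asks how the geometry of the zero set governs the tuple. The property studied here is subnormality.

We write $\DD$, $\TT$ and $\BB^d$ for the open unit disc, the unit circle and the open unit ball of $\CC^d$. Normalized Haar measure on any torus is denoted by $m$, and $Z(p)$ is the zero set of $p$. The uniform closure of the polynomials on $\overline{\DD}^d$ is $A(\DD^d)$. Throughout, $\mathscr H$ is one of the Hardy modules $H^2(\DD^d)$ and $H^2(\BB^d)$, the Drury--Arveson module $H^2_d$, or the Dirichlet module $D_d(\BB^d)$. Their reproducing kernels $\kappa(z,w)$ are, in this order,
\[
\prod_{j=1}^d\frac1{1-z_j\overline w_j},\qquad \frac1{(1-\inp zw)^d},\qquad \frac1{1-\inp zw},\qquad \sum_{n\ge0}\frac{\inp zw^n}{n+1}.
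\]

Let $M_j$ be multiplication by $z_j$. A \emph{submodule} is a closed subspace $\M$ invariant under every $M_j$. The submodules generated by a polynomial $p$ and by an ideal $\mathcal I$ are written $[p]$ and $[\mathcal I]$. We identify $\mathscr H/\M$ with $\Q=\mathscr H\ominus\M$, let $P^\perp$ be the orthogonal projection onto $\Q$, and put
\[
T_j=P^\perp M_j|_{\Q},\qquad T=(T_1,\dots,T_d).
\]
Then $T_j^*=M_j^*|_\Q$, and $f(T)P^\perp g=P^\perp(fg)$ for polynomials $f$ and $g\in\mathscr H$. The quotient is \emph{subnormal} if $T$ extends to a commuting tuple of normal operators. When $\M=[p]\subseteq H^2(\DD^d)$, we abbreviate $\|P^\perp f\|$ to $\|f\|_p$.

Quotients of $H^2(\DD^2)$ by graphs were studied by Izuchi and Yang \cite{IY}. Essential normality has been characterized for homogeneous quotients on the polydisc \cite{WZ} and, recently, for algebraic quotients on the bidisc \cite{GWZ}. Subnormality enters through Salinas's problem on module tensor products (see \cite{S,AC}), which led Amritha, Bera, Chavan and Sequeira \cite{ABCS} to the principal homogeneous case of the following question.

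\begin{question}\label{Q}
Which submodules $\M$ of $\mathscr H$ have a subnormal quotient?
\end{question}

Let $p$ be nonconstant and homogeneous. The main results of \cite{ABCS} (Theorems 2.1 and 2.2 there) say that the quotient of $H^2(\DD^2)$, $H^2(\BB^2)$ or $H^2_2$ by $[p]$ is subnormal precisely when $\deg p=1$. For $d\ge3$, that paper shows that $\deg p=1$ is necessary and leaves its sufficiency open. It also asks whether $D_2(\BB^2)/[p]$ can be subnormal. We know of no later work on these problems.

\section{Statements of the main results}\label{S2}

Our first result settles Question~\ref{Q} for principal homogeneous submodules on every polydisc. Linearity is not sufficient once $d\ge3$.

\begin{theorem}\label{main}
Let $d\ge2$, and let $p\in\CC[z_1,\dots,z_d]$ be nonconstant and homogeneous. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $H^2(\DD^d)/[p]$ is subnormal;
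\item[(ii)] $\deg p=1$ and $p$ involves at most two variables;
\item[(iii)] $aT_i=bT_j$ for some $i\ne j$ and some $(a,b)\in\CC^2\setminus\{0\}$.
\end{enumerate}
\end{theorem}

The proof freezes some of the variables on the torus. This destroys homogeneity, so we have to classify all affine hyperplanes.

\begin{theorem}\label{affine}
Let $d\ge2$ and $p=c+\sum_{j=1}^da_jz_j$, where $|a_1|\ge\dots\ge|a_d|$ and $|c|<\sum_j|a_j|$. Then $H^2(\DD^d)/[p]$ is subnormal if and only if $a_j=0$ for all $j\ge3$ and one of the following holds:
\begin{enumerate}
\item[(a)] $|c|\le|a_1|-|a_2|$;
\item[(b)] $|c|^2=|a_1|^2+|a_2|^2-2|a_1a_2|\cos(\pi/n)$ for an integer $n\ge2$.
\end{enumerate}
\end{theorem}

The hypothesis $|c|<\sum_j|a_j|$ says that $Z(p)$ meets $\DD^d$; without it the quotient is zero (see Lemma~B). The case $d=2$, $c=0$ is due to \cite{ABCS}.

On the tridisc, the ideal need not be principal.

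\begin{theorem}\label{tridisc}
Let $\mathcal I$ be a nonzero proper homogeneous ideal of $\CC[z_1,z_2,z_3]$. Then $H^2(\DD^3)/[\mathcal I]$ is subnormal if and only if $\mathcal I$ is the vanishing ideal of one of the following sets:
\begin{enumerate}
\item[(a)] the origin;
\item[(b)] a plane $az_i=bz_j$, $i\neq j$;
\item[(c)] a line $\CC v$, where $(|v_1|^2,|v_2|^2,|v_3|^2)$ is a permutation of $(1,q,r)$ with $1\ge q\ge r\ge0$, and either $q=1$, or $r=0$, or $r=q^\ell$ for an integer $\ell\ge2$.
\end{enumerate}
\end{theorem}

For two of the modules on the ball, we answer Question~\ref{Q} completely. For $V\subseteq\BB^d$, put $\M_V=\{f\in\mathscr H:f|_V=0\}$.

\begin{theorem}\label{ball}
Let $d\ge1$, and let $\M$ be any proper submodule of $\mathscr H$.
\begin{enumerate}
\item[(i)] If $\mathscr H=H^2_d$, then $\mathscr H/\M$ is subnormal if and only if $\M=\M_V$, where $V$ is a point or the intersection of $\BB^d$ with an affine complex line.
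\item[(ii)] If $\mathscr H=D_d(\BB^d)$, then $\mathscr H/\M$ is subnormal if and only if $\M=\M_V$, where $V$ is a point.
\end{enumerate}
\end{theorem}

Thus, for nonconstant homogeneous $p$, the module $H^2_d/[p]$ is never subnormal when $d\ge3$, and $D_d(\BB^d)/[p]$ is never subnormal when $d\ge2$. The closest earlier result is due to Hartz \cite[Theorem 1.1]{H}: up to rescaling and relabelling, $\CC$ and $H^2(\DD)$ are the only irreducible complete Pick spaces whose multiplication operators are all hyponormal. That theorem essentially covers the submodules of the form $\M_V$. Theorem~\ref{ball} does not assume this form.

\begin{remark}\label{sphere}
The corresponding problem of \cite{ABCS} for $H^2(\BB^d)$ is elementary. A unitary change of variables turns a linear form $p$ into a multiple of $z_d$. Then $T$ is the restriction of the subnormal tuple $(M_1,\dots,M_{d-1},0)$ to the functions independent of $z_d$, so it is subnormal. Higher degrees are excluded by \cite[Remark 4.5]{ABCS}.
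\end{remark}

The paper is arranged as follows. Section~\ref{S3} contains the two main tools: a formula for the representing measure on the faces of the polydisc (Lemma~\ref{slice}), and the analysis of a product of two Szeg\H o kernels (Proposition~\ref{lens}). The theorems are proved in Section~\ref{S4}. Section~\ref{S5} gives examples and open problems, and the appendix supplies two facts about closures of ideals. Table~\ref{tab} records the outcome in the setting of \cite{ABCS}.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|c|c|c|}
\hline
$\mathscr H$ & $d=2$ & $d\ge3$\\ \hline
$H^2(\DD^d)$ & linear \cite{ABCS} & linear in at most two variables\\ \hline
$H^2(\BB^d)$ & linear \cite{ABCS} & linear\\ \hline
$H^2_d$ & linear \cite{ABCS} & none\\ \hline
$D_d(\BB^d)$ & none & none\\ \hline
\end{tabular}
\vskip.15cm
\caption{Nonconstant homogeneous $p$ with $\mathscr H/[p]$ subnormal}\label{tab}
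\end{table}

\section{Preparatory results}\label{S3}

We start with the standard description of a cyclic subnormal tuple.

\begin{lemma}\label{measure}
The quotient $\mathscr H/\M$ is subnormal if and only if there is a finite, compactly supported positive measure $\mu$ on $\CC^d$ such that
\begin{equation}\label{rep}
\|P^\perp f\|^2=\int|f|^2\,d\mu,\qquad f\in\CC[z_1,\dots,z_d].
\end{equation}
In that case, multiplication by the coordinates on $L^2(\mu)$ is a normal extension of $T$, and $\mu$ is supported in the closure of the underlying domain. On the polydisc, \eqref{rep} holds for all $f\in A(\DD^d)$.
\end{lemma}

\begin{proof}
If $E$ is the spectral measure of a normal extension, take $\mu=\|E(\cdot)P^\perp1\|^2$. Conversely, \eqref{rep} shows that $P^\perp f\mapsto f$ extends to an isometry $\Q\to L^2(\mu)$ which intertwines $T_j$ with multiplication by $z_j$.

Let $\ell$ be a coordinate function in the case of the polydisc, and let $\ell=\inp{\cdot}{u}$ with $\|u\|=1$ in the case of the ball. Then $\int|\ell|^{2n}d\mu\le\|\ell^n\|^2\le n+1$ for all $n$, so $|\ell|\le1$ on the support of $\mu$. The last assertion follows by uniform approximation.
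\end{proof}

We call $\mu$ a \emph{representing measure}. Kernel functions at zeros of $p$ are orthogonal to $[p]$, and hence
\begin{equation}\label{eval}
\|f\|_p^2\ge|f(w)|^2\prod_{j=1}^d(1-|w_j|^2),\qquad w\in Z(p)\cap\DD^d.
\end{equation}
In one variable, $[z-\lambda]^\perp$ is spanned by $\kappa(\cdot,\lambda)$ if $|\lambda|<1$ and is zero otherwise. Therefore
\begin{equation}\label{one}
\|f\|^2_{z-\lambda}=\begin{cases}|f(\lambda)|^2(1-|\lambda|^2),&|\lambda|<1,\\0,&|\lambda|\ge1.\end{cases}
\end{equation}

Let $J$ be a nonempty proper subset of $\{1,\dots,d\}$, and write $z=(x,y)$ with $y=(z_j)_{j\in J}$. Define
\[
E_J=\{z\in\overline{\DD}^d:|z_j|=1\text{ for all }j\in J\},\qquad p_\zeta(x)=p(x,\zeta),\quad\zeta\in\TT^J.
\]
On the bidisc, the zeros of the slices $p_\zeta$ decide essential normality \cite{GWZ}. For subnormality we need the following exact formula.

\begin{lemma}\label{slice}
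Let $p$ be a polynomial such that $H^2(\DD^d)/[p]$ is subnormal, with representing measure $\mu$. Then
\begin{equation}\label{face}
\int_{E_J}|f|^2\,d\mu=\int_{\TT^J}\|f(\cdot,\zeta)\|^2_{p_\zeta}\,dm(\zeta),\qquad f\in A(\DD^d).
\end{equation}
Moreover, $H^2(\DD^{d-|J|})/[p_\zeta]$ is subnormal for almost every $\zeta\in\TT^J$.
\end{lemma}

\begin{proof}
Regard $H^2(\DD^d)$ as a subspace of $L^2(\TT^J;H^2(\DD^{d-|J|}))$, on which multiplication by $Y=\prod_{j\in J}z_j$ is unitary. The subspaces $Y^{-n}[p]$ increase with $n$. The closure $\mathcal N$ of their union is the closed span of the functions $\zeta^\beta x^\alpha p_\zeta$, where $\beta\in\mathbb Z^J$ and $\alpha\ge0$. By dominated convergence,
\[
\int_{E_J}|f|^2d\mu=\lim_n\|Y^nf\|_p^2=\lim_n\operatorname{dist}(f,Y^{-n}[p])^2=\operatorname{dist}(f,\mathcal N)^2.
\]
Write $f=g+h$ with $g\in\mathcal N$ and $h\perp\mathcal N$. An $L^2$-convergent sequence has an almost everywhere convergent subsequence, so $g(\zeta)\in[p_\zeta]$ almost everywhere. For each $\alpha$, all Fourier coefficients of $\zeta\mapsto\inp{h(\zeta)}{x^\alpha p_\zeta}$ vanish, so $h(\zeta)\perp[p_\zeta]$ almost everywhere. Thus $\|h(\zeta)\|=\|f(\cdot,\zeta)\|_{p_\zeta}$ almost everywhere, which proves \eqref{face}.

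Now apply the polarized form of \eqref{face} to $y^\beta f(x)$ and $y^{\beta'}f(x)$, where $f$ is a polynomial. This gives
\[
\int_{E_J}\chi(y)|f(x)|^2d\mu=\int_{\TT^J}\chi(\zeta)\|f\|_{p_\zeta}^2\,dm(\zeta)
\]
for trigonometric polynomials $\chi$, and hence for continuous $\chi$. Taking $f=1$ shows that the $y$-marginal of $\mu|_{E_J}$ is absolutely continuous. We may therefore disintegrate $\mu|_{E_J}$ as $d\mu_\zeta(x)\,dm(\zeta)$, with finite positive measures $\mu_\zeta$ on the closed polydisc. Then $\|f\|_{p_\zeta}^2=\int|f|^2d\mu_\zeta$ almost everywhere. One null set serves for all $f$ with coefficients in $\mathbb Q+i\mathbb Q$, and so for all polynomials. Lemma~\ref{measure} finishes the proof.
\end{proof}

The next result is the two-variable case of Theorem~\ref{affine}. The M\"obius normal forms of a pair of discs used in its proof are classical. The sector kernel in Case~3 also occurs, up to rescaling, in the work of Putinar and Tsikalas \cite{PT} on bounds for the functional calculus.

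\begin{proposition}\label{lens}
Let $p=az_1+bz_2+c$, where $ab\ne0$ and $|c|<|a|+|b|$.
\begin{enumerate}
\item[(i)] If $|c|\le\big||a|-|b|\big|$, then $H^2(\DD^2)/[p]$ is subnormal.
\item[(ii)] Otherwise, define $\gamma\in(0,\pi)$ by $|c|^2=|a|^2+|b|^2-2|ab|\cos\gamma$. Then $H^2(\DD^2)/[p]$ is subnormal if and only if $\pi/\gamma$ is an integer.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $D_1=\{|u|<|a|\}$, $D_2=\{|u+c|<|b|\}$ and $\Omega=D_1\cap D_2$. The map $u\mapsto(u/a,-(u+c)/b)$ carries $\Omega$ bijectively onto $Z(p)\cap\DD^2$. By Lemma~B, restriction identifies the quotient with the space on $\Omega$ whose kernel is, up to a constant, the product of the Szeg\H o kernels of $D_1$ and $D_2$. Both $T_1$ and $T_2$ become nonconstant affine functions of the multiplication operator $M_u$. So we must decide when $M_u$ is subnormal.

Call two kernels \emph{equivalent} if their ratio is $g(x)\overline{g(y)}$ for a zero-free function $g$. Multiplication by $g$ is then a unitary between the two spaces which intertwines the multiplication operators. A M\"obius change of variable takes the Szeg\H o kernel of a disc to a kernel equivalent to that of the image disc or half-plane. In the new variable, $u$ is a bounded holomorphic function. Hence $M_u$ is subnormal whenever the new norm is an $L^2$ norm of the function and its boundary values.

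\emph{Case 1: the circles $\partial D_1,\partial D_2$ are disjoint or equal.} We map the discs to $\DD$ and $q^{-1/2}\DD$ with $0<q\le1$. The kernel becomes $(1-x\overline y)^{-1}(1-qx\overline y)^{-1}$, which is the situation of \cite[Theorem 2.1]{ABCS}. For $q=1$ this is the Bergman kernel. For $q<1$ we have $\|x^n\|^2=(1-q)/(1-q^{n+1})$, so
\[
\|f\|^2=(1-q)\sum_{k\ge0}q^k\int_\TT|f(q^{k/2}\zeta)|^2dm(\zeta).
\]

\emph{Case 2: the circles are internally tangent.} We map the discs to $\operatorname{Re}x>0$ and $\operatorname{Re}x>-1/2$. The kernel becomes
\[
\frac1{(x+\overline y)(x+\overline y+1)}=\int_0^\infty e^{-(x+\overline y)\xi}(1-e^{-\xi})\,d\xi.
\]
The space consists of the functions $f(x)=\int_0^\infty e^{-x\xi}\phi(\xi)\,d\xi$ of finite norm, where, by Plancherel's theorem,
\[
\|f\|^2=\int_0^\infty\frac{|\phi(\xi)|^2}{1-e^{-\xi}}\,d\xi=\frac1{2\pi}\sum_{k\ge0}\int_\RR|f(k/2+i\sigma)|^2d\sigma.
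\]
Cases 1 and 2 prove (i).

\emph{Case 3: the circles cross.} The radii at a crossing point make the angle $\gamma$, so the lens $\Omega$ has interior angle $2\theta:=\pi-\gamma$. Sending the crossing points to $0$ and $\infty$, we map the discs to the half-planes $\operatorname{Re}(e^{\pm i\gamma/2}x)>0$. The kernel becomes $(x^2+2x\overline y\cos\gamma+\overline y^2)^{-1}$. After the substitution $x=e^s$, $y=e^t$, it is equivalent to the kernel
\[
\frac{\sin\gamma}{\cosh(s-\overline t)+\cos\gamma}=\int_\RR e^{i(s-\overline t)\xi}\,\frac{d\xi}{W(\xi)},\qquad W(\xi)=\frac{\sinh\pi\xi}{\sinh\gamma\xi},
\]
on the strip $|\operatorname{Im}s|<\theta$; see \cite[3.981]{GR} for the integral. The corresponding space consists of the functions
\[
f(s)=\int_\RR e^{is\xi}\phi(\xi)\,d\xi,\qquad\|f\|^2=\int_\RR|\phi|^2W\,d\xi<\infty.
\]
Since $W(\xi)$ is comparable to $\cosh2\theta\xi$, the Paley--Wiener theorem shows that this is the Hardy space of the strip with an equivalent norm. In particular, every bounded holomorphic $h$ is a multiplier, and $\|M_h\|\le C\|h\|_\infty$.

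If $\gamma=\pi/n$, then $W(\xi)=\sum_{k=0}^{n-1}e^{2(\theta-k\gamma)\xi}$. Consequently
\begin{equation}\label{arcs}
\|f\|^2=\frac1{2\pi}\sum_{k=0}^{n-1}\int_\RR\big|f\big(\sigma+i(k\gamma-\theta)\big)\big|^2d\sigma,
\end{equation}
and $M_u$ is subnormal.

Conversely, suppose that $M_u$ is subnormal. Fix $\tau>0$ and let $h=e^{i\tau s}$. As a function of $u$, it is bounded and holomorphic on the bounded convex domain $\Omega$. By dilation about a point of $\Omega$ and Runge's theorem, $h$ is the pointwise limit of a uniformly bounded sequence of polynomials in $u$. The associated multiplication operators are uniformly bounded, and testing against kernel functions shows that they converge weakly to $M_h$. Passing to convex combinations, we obtain $M_h$ as the strong limit of a bounded net of polynomials in $M_u$.

For a subnormal operator $S$, the matrices $[\|S^{j+k}f\|^2]_{j,k=0}^N$ are moment matrices, so they are positive semi-definite. This property passes to bounded strong limits, and therefore holds for $S=M_h$. Now
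\[
\|M_h^nf\|^2=\int_\RR|\phi(\xi)|^2W(\xi+n\tau)\,d\xi.
\]
Letting $|\phi|^2d\xi$ concentrate at a point $\xi_0$, we find that $[W(\xi_0+(j+k)\tau)]_{j,k=0}^N$ is positive semi-definite for all $\xi_0\in\RR$, $\tau>0$ and $N$. Every finite set of rationals lies in a progression $\{\xi_0/2+j\tau:j\ge0\}$. By continuity, $W(\xi+\xi')$ is a positive semi-definite kernel on $\RR$.

The Bernstein--Widder theorem \cite[Chapter VI, \S21]{W} states that a real-analytic function on $\RR$ with this property equals $\int_\RR e^{\xi\eta}d\nu(\eta)$ for a positive measure $\nu$, the integral converging for every real $\xi$. Hence $W$ extends to an entire function. Evaluating the identity $\sinh\pi\xi=W(\xi)\sinh\gamma\xi$ at $\xi=i\pi/\gamma$ gives $\sin(\pi^2/\gamma)=0$. Thus $\pi/\gamma$ is an integer.
\end{proof}

\section{Proofs of the main results}\label{S4}

Lemma~\ref{slice} and Proposition~\ref{lens} exclude a hyperplane as soon as its slices produce a continuum of angles. Two families escape this argument. For both, we show that the faces of the polydisc would carry more than the total mass.

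\begin{proposition}\label{dominant}
Let $d\ge3$ and $p=c+\sum_ja_jz_j$, where $a_2a_3\ne0$ and $|a_1|\ge|c|+\sum_{j\ge2}|a_j|$. Then $H^2(\DD^d)/[p]$ is not subnormal.
\end{proposition}

\begin{proof}
Write $x=z_2$, $y=(z_3,\dots,z_d)$ and $p=a_1(z_1-\varphi(x,y))$. On the closed polydisc we have $|\varphi|\le1$, with strict inequality if $|x|<1$ or $y=0$. Put
\[
b=\varphi(0,0),\qquad\psi=\frac{\varphi-b}{1-\overline b\varphi},\qquad f(z_1)=\frac{\sqrt{1-|b|^2}}{1-\overline bz_1}.
\]
Then $\psi\in A(\DD^{d-1})$, $\psi(0,0)=0$, and $|f(\varphi)|^2(1-|\varphi|^2)=1-|\psi|^2$.

Suppose that $\mu$ is a representing measure. Since $f$ is the normalized kernel at the zero $(b,0,\dots,0)$ of $p$, the measure $\nu=|f|^2\mu$ has total mass $1$. Let $E=E_{\{2\}}$ and $F=E_{\{3,\dots,d\}}$. From \eqref{face}, \eqref{one} and \eqref{eval} we obtain, with Hardy space norms,
\begin{align*}
\nu(E\cap F)&=1-\|\psi\|^2,\\
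\nu(E)&\ge1-\|\psi(\cdot,0)\|^2,\\
\nu(F)&\ge\int_{\TT^{d-2}}\sup_{x\in\DD}\,(1-|x|^2)(1-|\psi(x,\eta)|^2)\,dm(\eta).
\end{align*}
At $x=0$, the $\partial/\partial x$ derivative of the function under the supremum is $-\overline{\psi(0,\eta)}\,\partial_x\psi(0,\eta)$. The second factor is nonzero because $a_2\neq0$. The first is nonzero for almost every $\eta$ because $a_3\ne0$. So the supremum strictly exceeds the value at $x=0$ almost everywhere, and $\nu(F)>1-\|\psi(0,\cdot)\|^2$. It follows that
\[
\nu(E\cup F)>1+\|\psi\|^2-\|\psi(\cdot,0)\|^2-\|\psi(0,\cdot)\|^2\ge1,
\]
where the last step uses Parseval's identity and $\psi(0,0)=0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{triangle}
Let $p=a_1z_1+a_2z_2+a_3z_3$, where $|a_1|,|a_2|,|a_3|$ are the sides of a nondegenerate triangle. Then $H^2(\DD^3)/[p]$ is not subnormal.
\end{proposition}

\begin{proof}
After rotating the variables, we may take every $a_k>0$. Let $\gamma_k$ be the angle opposite $a_k$. Suppose that $\mu$ is a representing measure. It has total mass $1$, since $1\perp[p]$.

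Lemma~\ref{slice} with $J=\{k\}$ and Proposition~\ref{lens} show that $\gamma_k=\pi/n_k$ with integers $n_k$. As $\sum_k1/n_k=1$, the triple $(n_k)$ is a permutation of $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$. So we may assume that $(a_1,a_2,a_3)$ is $(1,1,1)$, $(1,1,\sqrt2)$ or $(1,\sqrt3,2)$.

Write $E_k=E_{\{k\}}$. Bonferroni's inequality gives
\begin{equation}\label{bonf}
\sum_k\mu(E_k)\le1+\sum_{i<j}\mu(E_i\cap E_j).
\end{equation}
Let $\{i,j,k\}=\{1,2,3\}$ with $i<j$. By \eqref{face}, \eqref{one} and the law of cosines,
\[
\mu(E_i\cap E_j)=\frac1{2\pi}\int_{-\gamma_k}^{\gamma_k}\Big(1-\frac{|a_i-a_je^{\sqrt{-1}\,\sigma}|^2}{a_k^2}\Big)d\sigma=\frac{2a_ia_j}{\pi a_k^2}(\sin\gamma_k-\gamma_k\cos\gamma_k).
\]
If $s,t\in[0,1)$ and $a_is+a_jt=a_k$, then $(-s\zeta,-t\zeta)$ is a zero of the slice $z_k=\zeta$. Hence $\mu(E_k)\ge(1-s^2)(1-t^2)$ by \eqref{face} and \eqref{eval}. We use the following values.
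\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
(a_1,a_2,a_3)&k&(s,t)&\mu(E_k)\ge&\mu(E_i\cap E_j)\\ \hline
(1,1,1)&1,2,3&(\frac12,\frac12)&\frac9{16}&\frac{\sqrt3}\pi-\frac13\\ \hline
(1,1,\sqrt2)&1,2&(\frac13,\frac{\sqrt2}3)&\frac{56}{81}&\frac2\pi-\frac12\\
&3&(\frac{\sqrt2}2,\frac{\sqrt2}2)&\frac14&\frac1\pi\\ \hline
(1,\sqrt3,2)&1&(\frac{\sqrt3}6,\frac14)&\frac{55}{64}&\frac{2\sqrt3}\pi-1\\
&2&(\frac{\sqrt3}4,\frac{3\sqrt3}8)&\frac{481}{1024}&\frac{2\sqrt3}{3\pi}-\frac29\\
&3&(\frac23,\frac{4\sqrt3}9)&\frac{55}{243}&\frac{\sqrt3}{2\pi}
\end{array}
\]
In the three cases, the left side of \eqref{bonf} exceeds $1.68$, $1.63$ and $1.55$ respectively. The right side equals
\[
\frac{3\sqrt3}\pi<1.66,\qquad\frac5\pi<1.60,\qquad\frac{19\sqrt3}{6\pi}-\frac29<1.53,
\]
where we used $\sqrt3/\pi<0.552$ and $1/\pi<0.319$. Each case contradicts \eqref{bonf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
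Variables absent from $p$ do not affect subnormality. Indeed, they can be removed by Lemma~\ref{slice}, and adding one replaces $T$ by $(T\otimes I,I\otimes S)$, where $S$ is the unilateral shift. So we discard them and assume that every $a_j$ is nonzero, allowing $d=1$.

If $d=1$, the quotient is one-dimensional and (a) holds. If $d=2$, the theorem is Proposition~\ref{lens}. It remains to show that the quotient is not subnormal when $d\ge3$.

By Proposition~\ref{dominant}, we may assume that $|a_1|<|c|+\sum_{j\ge2}|a_j|$. By Proposition~\ref{triangle}, we may then assume that $d\ge4$ or $c\ne0$. Thus the function
\[
g(\zeta)=\Big|c+\sum_{j\ge3}a_j\zeta_j\Big|,\qquad\zeta\in\TT^{d-2},
\]
is nonconstant, and $\max g>|a_1|-|a_2|$. Choose $\zeta_3,\zeta_4,\dots$ successively so that each new term points opposite to the preceding partial sum. Induction on the number of terms gives
\[
\min g\le\max\Big\{|a_3|,\ |c|-\sum_{j\ge3}|a_j|\Big\}<|a_1|+|a_2|.
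\]
Since the torus is connected, the open set $U=\{|a_1|-|a_2|<g<|a_1|+|a_2|\}$ is nonempty.

For $\zeta\in U$, Proposition~\ref{lens} shows that $H^2(\DD^2)/[p_\zeta]$ is subnormal only if $g(\zeta)$ belongs to a fixed countable set. Every level set of the nonconstant trigonometric polynomial $g^2$ is null. Hence the slice fails to be subnormal for almost every $\zeta\in U$. By Lemma~\ref{slice}, $H^2(\DD^d)/[p]$ is not subnormal.
\end{proof}

The next lemma adapts the proofs of \cite[Propositions 2.3 and 4.1]{ABCS} to ideals.

\begin{lemma}\label{linear}
Let $\mathcal I$ be a nonzero proper homogeneous ideal. If $H^2(\DD^d)/[\mathcal I]$ is subnormal, then $\mathcal I$ is radical and contains a nonzero linear form.
\end{lemma}

\begin{proof}
Let $\mu$ be a representing measure. It has total mass $1$, since $1\in\Q$. If $f^k\in\mathcal I$, then $f=0$ $\mu$-almost everywhere. Thus $f\in[\mathcal I]$, and $f\in\mathcal I$ by Lemma~A.

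If $\mathcal I$ contains no nonzero linear form, then $z_j\in\Q$, so $\int|z_j|^2d\mu=1$ for all $j$. Hence $\mu$ is carried by $\TT^d$, and $\|P^\perp z^\alpha\|=1$ for every $\alpha$. All monomials then lie in $\Q$, contrary to $\mathcal I\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{linear}, (i) forces $\deg p=1$. Theorem~\ref{affine} with $c=0$ now gives (i)$\Leftrightarrow$(ii). By Lemma~A, $aT_i=bT_j$ holds exactly when $p$ divides $az_i-bz_j$. This gives (ii)$\Leftrightarrow$(iii).
\end{proof}

For Theorem~\ref{tridisc} we need the complete symmetric polynomials $h_n(x)=\sum_{|\alpha|=n}x^\alpha$. A \emph{Hausdorff moment sequence} is the moment sequence of a finite positive measure on $[0,1]$. This class is closed under products and under convergent sums.

\begin{lemma}\label{moment}
Let $1\ge q\ge r\ge0$ and $h_n=h_n(1,q,r)$. Then $\{1/h_n\}_{n\ge0}$ is a Hausdorff moment sequence if and only if $q=1$, or $r=0$, or $r=q^\ell$ for an integer $\ell\ge2$.
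\end{lemma}

\begin{proof}
If $q=r=1$, then $1/h_n=2/((n+1)(n+2))$. If $q=1>r$, then
\[
\frac1{h_n}=\frac{1-r}{n+1}\sum_{k\ge0}s_n^k,\qquad s_n=\frac r{1-r}\int_r^1t^n\,dt\le r.
\]
If $q<1$ and $r=0$, then $1/h_n=(1-q)\sum_{k\ge0}q^{k(n+1)}$. All of these are Hausdorff moment sequences.

Let $0<r=q<1$. Then $h_n=\sum_{k\le n}(k+1)q^k$. If $\rho$ represented $\{1/h_n\}$, then $\int_{[0,1)}t^nd\rho=1/h_n-\lim_k1/h_k$ would be comparable to $(n+1)q^n$. The upper bound forces $\rho((q,1))=0$. The integral is then $O(q^n)$, which contradicts the lower bound.

Finally, let $0<r<q<1$. Partial fractions give $h_n=A-Bq^n+Cr^n$, where
\[
A=\frac1{(1-q)(1-r)},\quad B=\frac{q^2}{(1-q)(q-r)},\quad C=\frac{r^2}{(1-r)(q-r)},
\]
and $A-B/q+C/r=0$. Choose $N$ with $Bq^N+Cr^N<A$. Expanding a geometric series shows that $\{1/h_{N+n}\}_{n\ge0}$ is the moment sequence of the finite signed measure
\[
\sum_{j,k\ge0}\binom{j+k}j\frac{(Bq^N)^j(-Cr^N)^k}{A^{j+k+1}}\,\delta_{q^jr^k}.
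\]
Unless $r$ is a power of $q$, this measure has negative mass at $r$. Signed measures on $[0,1]$ are determined by their moments, so $r=q^\ell$ is necessary.

If $r=q^\ell$, then $h_n=F(q^n)$, where
\[
F(t)=A-Bt+Ct^\ell=(1-qt)(A-R(t)),\qquad R(t)=Cq^{1-\ell}\,t\sum_{j=0}^{\ell-2}(qt)^j.
\]
Since $F(1)=1$, we have $R(1)<A$. Therefore $1/F(t)=\sum_kc_kt^k$ on $[0,1]$ with $c_k\ge0$, and $\sum_kc_k\delta_{q^k}$ represents $\{1/h_n\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tridisc}]
By Lemma~\ref{linear} and the Nullstellensatz, we need only consider the vanishing ideal of an algebraic cone $V$ contained in a plane. The origin gives a one-dimensional quotient, and planes are covered by Theorem~\ref{main}. There remains the case of a union of distinct lines $L_i=\CC v^{(i)}$, $1\le i\le k$, with $\|v^{(i)}\|_\infty=1$.

The degree $n$ part of $\Q$ is spanned by the polynomials $e_{i,n}(z)=h_n(z\,\overline{v^{(i)}})$, where products of vectors are taken coordinatewise. Here $e_{i,n}$ represents evaluation at $v^{(i)}$ on forms of degree $n$.

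Suppose first that $k=1$. Then $T_j=v^{(1)}_jS$, where $S$ is the contractive weighted shift with moments $1/\|e_{1,n}\|^2=1/h_n(1,q,r)$. Such a shift is subnormal exactly when its moments form a Hausdorff moment sequence \cite[Theorem II.6.10]{C}. Lemma~\ref{moment} gives (c).

Suppose now that $k\ge2$ and that $\mu$ is a representing measure. It is a probability measure carried by $V$. Let $n\ge1$ be such that there are forms $f_i$ of degree $n$ with $f_i(v^{(j)})=\delta_{ij}$; every large $n$ qualifies. The vectors $P^\perp f_i$ form the basis dual to $\{e_{i,n}\}_i$. They are orthogonal, because $f_i\overline{f_j}=0$ on $V$ for $i\ne j$. So the $e_{i,n}$ are orthogonal as well, and
\begin{equation}\label{lines}
h_n\big(v^{(i)}\overline{v^{(j)}}\big)=0\quad(i\ne j),\qquad\int_{L_i}\|z\|_\infty^{2n}\,d\mu=\frac1{h_n(x^{(i)})},
\end{equation}
where $x^{(i)}=v^{(i)}\overline{v^{(i)}}$. The series $\sum_nh_n(x)t^n=\prod_l(1-tx_l)^{-1}$ is a polynomial only if $x=0$. Hence the vectors $v^{(i)}$ have disjoint supports. Multiples of powers of coordinates can then serve as the $f_i$, so \eqref{lines} holds for all $n\ge1$. The Cauchy--Schwarz inequality yields
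\[
\mu(L_i\setminus\{0\})\ge\frac{h_2(x^{(i)})}{h_1(x^{(i)})^2}>\frac12,
\]
since $2h_2(x)=h_1(x)^2+\sum_lx_l^2$. This cannot hold for two different lines.
\end{proof}

The last proof uses the invariance of the kernel of the self-commutator, a device familiar from the theory of a single subnormal operator (cf.\ \cite{Mo}).

\begin{proof}[Proof of Theorem~\ref{ball}]
We first recall a symmetry of $H^2_d$. Let $\phi_\lambda$ be the involutive automorphism of $\BB^d$ exchanging $0$ and $\lambda$. It maps affine sections of the ball to affine sections \cite[Proposition 2.4.2]{R}. By the identity for $1-\inp{\phi_\lambda(z)}{\phi_\lambda(w)}$ in \cite[Theorem 2.2.2]{R}, the formula
\[
U_\lambda f=\frac{\kappa(\cdot,\lambda)}{\|\kappa(\cdot,\lambda)\|}\,f\circ\phi_\lambda
\]
defines a unitary involution of $H^2_d$, with $U_\lambda MU_\lambda=\phi_\lambda(M)$ for $M=(M_1,\dots,M_d)$. The power series of $\phi_\lambda$ converges in the multiplier norm and uniformly on $\overline{\BB^d}$. So $U_\lambda\M$ is a submodule, and its compressed tuple is unitarily equivalent to $\phi_\lambda(T)$, which is subnormal if $T$ is. Also $U_\lambda\M_V=\M_{\phi_\lambda(V)}$. Thus both sides of (i) are invariant under $U_\lambda$ and under unitary changes of variables.

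Sufficiency follows: a point gives a one-dimensional quotient in either module, and $V=\DD\times\{0\}$ in $H^2_d$ gives $T=(S,0,\dots,0)$ with $S$ the unilateral shift.

For necessity, let $N$ be the normal extension from Lemma~\ref{measure}, so that $\sum_jN_j^*N_j\le I$. Put $e=P^\perp1\neq0$ and
\[
\Q_0=\Q\ominus\CC e=\{f\in\Q:f(0)=0\}.
\]
On forms of degree $n\ge1$, the operator $\sum_jM_jM_j^*$ acts as the scalar $1$ in $H^2_d$ and as $(n+1)/n$ in $D_d(\BB^d)$. Hence, for $f\in\Q_0$,
\begin{equation}\label{chain}
\|f\|^2\le\sum_j\|T_j^*f\|^2\le\sum_j\|N_j^*f\|^2=\sum_j\|T_jf\|^2\le\|f\|^2.
\end{equation}
In both modules, comparison of Taylor coefficients shows that the joint eigenvectors of $M^*$ are the multiples of $\kappa(\cdot,\lambda)$. Here $\lambda\in\BB^d$, because the series for $\kappa(\lambda,\lambda)$ diverges when $\|\lambda\|\ge1$.

In the Dirichlet module, the first inequality in \eqref{chain} is strict unless $f=0$. So $\Q=\CC e$, and $e$ is a joint eigenvector of $M^*$. This proves (ii).

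In $H^2_d$, equality in \eqref{chain} shows that $\Q_0$ lies in the $T$-invariant subspace
\[
\mathcal L=\{f\in\Q:N_j^*f\in\Q\text{ for all }j\}.
\]
If $\mathcal L=\Q_0$, then $e$ is a joint eigenvector of $T^*$. If $\mathcal L=\Q$, then $T$ is normal. In that case each $T_j^*$ commutes with the rank-one operator $I-\sum_iT_iT_i^*=\inp{\cdot}{e}e$, and again $e$ is a joint eigenvector. So $\Q$ contains some $\kappa(\cdot,\lambda)$. Replacing $\M$ by $U_\lambda\M$, we may assume that $e=1$.

Let $g_j=T_j1=P^\perp z_j$, and note that $g_j(0)=0$. For $f\in\Q_0\subseteq\mathcal L$,
\[
\inp{T_i^*g_j}f=\inp{N_j1}{N_if}=\inp1{T_iN_j^*f}=0,
\]
because $T_i^*1=0$. Thus $M_i^*g_j$ is constant for every $i$, so $g_j$ is a linear form. It follows that $P^\perp$ restricts to an orthogonal projection on the space of linear forms. Its trace is $\sum_j\|N_j1\|^2\le1$.

After a unitary change of variables, we therefore have $z_2,\dots,z_d\in\M$, and either $z_1\in\M$ or $z_1\in\Q$. In the first case, $\M=\M_{\{0\}}$. In the second, $T_j=0$ for $j\ge2$, and \eqref{chain} gives $\|P^\perp(z_1f)\|=\|f\|$ for $f\in\Q_0$. Since $M_1$ is a contraction, $z_1\Q_0\subseteq\Q_0$. Hence $\Q$ contains every power of $z_1$, and $\M=\M_{\DD\times\{0\}}$.
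\end{proof}

\section{Examples illustrating the main results}\label{S5}

For some hyperplanes, the failure of subnormality can be checked by hand.

\begin{example}
Let $p=z_1+z_2+2z_3$ and $P=I-P^\perp$. Then $P1=0$ and $\|Pz_1\|^2=\|Pz_2\|^2=1/6$. The Gram matrix of $z_1p,z_2p,z_3p$ has rows $(6,1,2)$, $(1,6,2)$, $(2,2,6)$. The inner products of these vectors with $z_1z_2$ are $1,1,0$, so $\|P(z_1z_2)\|^2=6/17$. A representing measure would satisfy
\[
\int_{\overline\DD^3}(1-|z_1|^2)(1-|z_2|^2)\,d\mu=\frac13-\frac6{17}=-\frac1{51},
\]
which is impossible.
\end{example}

The next example shows that subnormality of all slices is not sufficient.

\begin{example}
For $0<|c|<2$, the module $H^2(\DD^2)/[z_1+z_2+c]$ is subnormal exactly when $|c|=2\sin\frac\pi{2n}$ for an integer $n\ge2$. By \eqref{arcs}, the representing measure is then carried by $n$ arcs joining the corners of the lens. The case $n=3$ is $|c|=1$. So every slice of $z_1+z_2+z_3$ has a subnormal quotient, although $H^2(\DD^3)/[z_1+z_2+z_3]$ is not subnormal.
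\end{example}

\begin{example}
By Theorem~\ref{tridisc}, the ideal $(z_1-2z_2,\,z_2-2z_3)$ gives a subnormal quotient of $H^2(\DD^3)$, while $(z_1-2z_2,\,z_2-3z_3)$ does not. Here $q=1/4$, and $r$ is $1/16$ and $1/36$ respectively. Each generator on its own gives a subnormal quotient.
\end{example}

We end with three problems that are not settled here.
\begin{itemize}
\item Suppose that $p$ is an arbitrary nonzero polynomial and that $H^2(\DD^2)/[p]$ is nonzero and subnormal. Must $[p]$ be generated by a polynomial of degree at most one in each variable?
\item What is the analogue of Theorem~\ref{tridisc} for $d\ge4$?
\item Does every subnormal quotient of $H^2(\BB^d)$ come from an affine section of the ball?
\end{itemize}

\section*{Appendix: Closures of polynomial ideals}

The first fact is a routine consequence of the grading. It also shows that a homogeneous $p$ has the least degree among the nonzero polynomials annihilating $T$, a point left open for $d\ge3$ in \cite[Section 5]{ABCS}.

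\begin{lemmaA}
If $\mathcal I$ is a homogeneous ideal, then $[\mathcal I]\cap\CC[z_1,\dots,z_d]=\mathcal I$. Consequently, a polynomial $f$ satisfies $f(T)=0$ on $\mathscr H/[\mathcal I]$ if and only if $f\in\mathcal I$.
\end{lemmaA}

\begin{proof}
The orthogonal projection onto the forms of degree $n$ maps $\mathcal I$ into a finite-dimensional subspace of $\mathcal I$. So it maps $[\mathcal I]$ into $\mathcal I$, which proves the first claim. The second follows from $f(T)P^\perp g=P^\perp(fg)$.
\end{proof}

\begin{lemmaB}
If $p$ has degree one, then $[p]$ consists of all $f\in H^2(\DD^d)$ that vanish on $Z(p)\cap\DD^d$.
\end{lemmaB}

\begin{proof}
If $p$ has no zero in $\DD^d$, then the functions $p(z)/p(rz)$, $0<r<1$, lie in $[p]$, are bounded by $2$, and tend pointwise to $1$ as $r\to1$. Hence $1\in[p]$.

Otherwise, fix $w\in Z(p)\cap\DD^d$ and put $\phi_r(z)=(1-r)w+rz$, so that $p\circ\phi_r=rp$. Let $f\in H^2(\DD^d)$ vanish on $Z(p)\cap\DD^d$. Then $f\circ\phi_r$ is holomorphic on a polydisc containing $\overline\DD^d$ and vanishes there on the hyperplane $Z(p)$. Thus $f\circ\phi_r\in pA(\DD^d)\subseteq[p]$. Littlewood's subordination inequality, applied in each variable, gives
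\[
\|f\circ\phi_r\|^2\le\|f\|^2\prod_j\frac{1+|w_j|}{1-|w_j|}.
\]
So $f\circ\phi_r\to f$ weakly as $r\to1$, and $f\in[p]$. The reverse inclusion is clear.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCS} K. S. Amritha, S. Bera, S. Chavan, S. S. Sequeira, Subnormality of the quotients of $\mathbb T^d$-invariant Hilbert modules, arXiv:2603.07583 (2026).

\bibitem{AC} A. Anand, S. Chavan, Module tensor product of subnormal modules need not be subnormal, \emph{J. Funct. Anal.} \textbf{272} (2017), 4752--4761.

\bibitem{CG} X. Chen, K. Guo, \emph{Analytic Hilbert modules}, Chapman \& Hall/CRC, 2003.

\bibitem{C} J. B. Conway, \emph{The theory of subnormal operators}, Amer. Math. Soc., 1991.

\bibitem{DP} R. G. Douglas, V. I. Paulsen, \emph{Hilbert modules over function algebras}, Longman, 1989.

\bibitem{GR} I. S. Gradshteyn, I. M. Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.

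\bibitem{GWZ} K. Guo, P. Wang, Z. Zhu, Essential normality of quotient modules over the bidisk and sub-distinguished variety, arXiv:2612.05805 (2026).

\bibitem{H} M. Hartz, Nevanlinna--Pick spaces with hyponormal multiplication operators, \emph{Proc. Amer. Math. Soc.} \textbf{143} (2015), 2905--2912.

\bibitem{IY} K. Izuchi, R. Yang, $N_\varphi$-type quotient modules on the torus, \emph{New York J. Math.} \textbf{14} (2008), 431--457.

\bibitem{Mo} B. B. Morrel, A decomposition for some operators, \emph{Indiana Univ. Math. J.} \textbf{23} (1973), 497--511.

\bibitem{PT} M. Putinar, G. Tsikalas, A general framework for universal bounds on the analytic functional calculus, arXiv:2611.01503 (2026).

\bibitem{R} W. Rudin, \emph{Function theory in the unit ball of $\mathbb C^n$}, Springer, 1980.

\bibitem{S} N. Salinas, Products of kernel functions and module tensor products, \emph{Oper. Theory Adv. Appl.} \textbf{32} (1988), 219--241.

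\bibitem{WZ} P. Wang, C. Zhao, Polydisc version of Arveson's conjecture, arXiv:1609.07777 (2016).

\bibitem{W} D. V. Widder, \emph{The Laplace transform}, Princeton Univ. Press, 1941.

\end{thebibliography}
\end{document}
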